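# Size, power and minimax optimality of goodness of fit tests in terms of local levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider goodness of fit (GOF) tests that compare each order statistic with a lower and an upper critical value. For every sample size and arbitrary local levels, we determine the global level up to absolute constants as the area of an explicit union of rectangles. The same formula gives the power. We then find, up to constants, the sample size that the best choice of local levels needs against an arbitrary continuous alternative. If no single order statistic has appreciable power, we obtain the exact asymptotic power envelope. Our main result is that equal local levels are asymptotically minimax among all tests. With $n$ observations they detect every alternative against which some tailored choice of local levels attains power $\beta$ at level $\alpha$ with $(1-\varepsilon)4\kappa^2n/(\log\log n)^2$ observations, where $\kappa=\log\{\log(1-\beta)/\log(1-\alpha)\}$. No test of any form achieves this with $1+\varepsilon$ in place of $1-\varepsilon$.

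## 1. Introduction

Suppose that $X_1,\dots,X_n$ is an i.i.d. sample from a continuous c.d.f. $F$ on $[0,1]$, and let $H_0$ be the hypothesis that $F$ is uniform. For critical values $c_{i,n},\tilde c_{i,n}\in[0,1]$, we call the test

$$\varphi=1\quad\text{iff}\quad X_{i:n}\le c_{i,n}\ \text{ or }\ X_{i:n}\ge\tilde c_{i,n}\ \text{ for some } i\tag{1.1}$$

a *band test*. No ordering of the critical values is assumed. The choice $c_{i,n}=0$ or $\tilde c_{i,n}=1$ switches a constraint off, so one-sided tests are included. The class contains the Kolmogorov–Smirnov (KS) test and its weighted versions, the higher criticism (HC) test [7], the Berk–Jones and supremum-type phi-divergence tests [4, 13], and the tests of Dümbgen and Wellner [8].

Gontscharuk, Landwehr and Finner [11] proposed to describe a band test by its *local levels*. In one-sided form, these are

$$\alpha_{i,n}=\mathbb P(U_{i:n}\le c_{i,n}),\qquad\tilde\alpha_{i,n}=\mathbb P(U_{i:n}\ge\tilde c_{i,n}),\tag{1.2}$$

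where the $U_{i:n}$ are uniform order statistics. They suggested tailoring the local levels if something is known about the alternative, and taking them equal otherwise. This raises three questions. Which local levels can be afforded? How should they be tailored? What is lost by taking them equal? We discuss these questions in Sections 1.1–1.3. Section 1.4 gives the plan of the paper.

### 1.1. Local levels and the global level

The global level of a given band test can be computed by recursions, cf. [17]. Analytic results concern particular families. They include the limit theory of weighted empirical processes [6], approximations for HC and Berk–Jones tests [15], and the asymptotics of equal local levels [10, 11, 17].

Theorem 2.1 gives an explicit two-sided estimate for all $n$ and all local levels. Two results from probability theory are closest to it. Martin capacity determines hitting probabilities of Markov chains within a factor of two, but is defined by a variational problem [2]. For an Ornstein–Uhlenbeck process and a constant barrier $z$, the crossing probability on a subset of $[0,1]$ is comparable to the marginal tail probability times the packing number of the subset at distance $z^{-2}$ [14]. The widths of our rectangles correspond to this distance.

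### 1.2. Tailored GOF tests

Efficiencies are known for a number of specific weighted KS tests, see [5] and the references there. General sufficient conditions for consistency, such as those in [8], involve the largest standardized deviation of $F$ from the null distribution.

That deviation alone does not determine what a tailored test can achieve. Deviations on $K$ different logarithmic scales reduce the required sample size by a factor of order $\log K$. Theorems 3.1 and 3.2 show that this is the only further effect.

### 1.3. Equal local levels and higher criticism

The test with equal local levels goes back to Berk and Jones [3, 4], who studied its Bahadur efficiency at fixed alternatives. Later treatments include [9, 11, 17]. Like the HC test, it attains the detection boundary of Ingster [12] for sparse normal mixtures, cf. [7, 17].

Theorem 4.1 compares this test with all tailored band tests, uniformly over all continuous alternatives. It identifies the worst-case loss in sample size, including the constant, and shows that no test has a smaller loss. We are not aware of an earlier result of this kind, even for the order of the loss.

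### 1.4. Plan of the paper

Section 2 relates local and global levels. Section 3 treats tailored tests, and Section 4 contains the optimality theorem. Limitations are discussed in Section 5. The proofs are given in Appendices A, B and C. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line.

## 2. The global level in terms of local levels

The test (1.1) consists of $2n$ *constraints* $\nu$, a lower and an upper one for each rank $i$. We collect their local levels in a vector $a=(a_\nu)\in[0,1]^{2n}$. This vector determines the test, whose global level we denote by $G_n(a)$. The function $G_n$ is non-decreasing in each coordinate.

The *local power* $a^F_\nu$ is the probability that constraint $\nu$ leads to rejection under $F$. It is given by (1.2) with the critical values replaced by their images under $F$. By the probability integral transform,

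$$\mathbb E_F(\varphi)=G_n(a^F).\tag{2.1}$$

Hence results on $G_n$ apply to both size and power.

Set $\ell(x)=\log(e/x)$ and

$$\sigma_i=\log\frac{i}{n+1-i},\qquad v_i=\frac{i(n+1-i)}{n+1}.$$

To a constraint with rank $i$ and local level $x>0$ we attach the rectangle

$$\Big[\sigma_i-\frac1{2\ell(x)},\ \sigma_i+\frac1{2\ell(x)}\Big]\times\big[0,\ x\,\ell(x)\big].$$

Its area is $x$, and its width and height increase with $x$. Let $\mathcal A_n(a)$ be the area of the union of these rectangles. The Bonferroni bound is the sum of their areas.

**Theorem 2.1 (Area formula).** *For all $n\in\mathbb N$ and $a\in[0,1]^{2n}$,*

$$1-\exp\big(-c\,\mathcal A_n(a)\big)\le G_n(a)\le C\,\mathcal A_n(a).$$

Thus $G_n(a)$ is of order $\min\{1,\mathcal A_n(a)\}$, without any regularity of the local levels.

For $k\in\mathbb Z$, let *block $k$* consist of the constraints with $\sigma_i\in[k,k+1)$, and let $\bar a_k$ be its largest local level. Only blocks with $|k|\le\lceil\log n\rceil$ are non-empty. The rectangles have width at most one, so those from non-adjacent blocks are disjoint. Summing over the non-empty blocks, we get

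$$\frac12\sum_k\bar a_k\le\mathcal A_n(a)\le2\sum_k\bar a_k\,\ell(\bar a_k).\tag{2.2}$$

The sharp constants in Sections 3 and 4 require an exact comparison as well.

**Theorem 2.2 (Scaling inequality).** *Let $\lambda\ge1$, and let $a,a'\in[0,1]^{2n}$ satisfy $a'_\nu\le\lambda a_\nu$ for all $\nu$. Then $G_n(a')\le\lambda G_n(a)$.*

## 3. The power envelope of band tests

Fix $\alpha\in(0,1)$. Let $\pi_n(F)$ be the supremum of $\mathbb E_F(\varphi)$ over all band tests with $n$ observations and level at most $\alpha$. The critical values may depend on $F$.

With $\zeta(p)=2\arcsin\sqrt p$ and $\operatorname{logit}p=\log(p/(1-p))$, define for $t\in(0,1)$

$$\Delta(t)=|\zeta(F(t))-\zeta(t)|,\qquad s(t)=\operatorname{logit}\frac{t+F(t)}2.$$

The deviation of $F$ on scale $k\in\mathbb Z$ is

$$\Delta_k=\sup\{\Delta(t):s(t)\in[k,k+1)\}.$$

Since $\zeta(p)\le\pi\sqrt p$ and $\zeta(1-p)=\pi-\zeta(p)$, we have

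$$\Delta_k^2\le Ce^{-|k|}.\tag{3.1}$$

Let $\Delta_{(K)}$ be the $K$th largest of the $\Delta_k$, and set

$$D(F)=\max_{K\ge1}\ \Delta_{(K)}^2\log(1+K).\tag{3.2}$$

**Theorem 3.1 (Power envelope).** *For every $\varepsilon>0$ there is an $\eta=\eta(\alpha,\varepsilon)>0$ such that, for all $n$ and $F$ with $n\Delta_{(1)}^2\le\eta$,*

$$\Big|\pi_n(F)-\Big(1-(1-\alpha)^{\exp\sqrt{2nD(F)}}\Big)\Big|\le\varepsilon.$$

The assumption ensures that no single order statistic has appreciable power. It allows $nD(F)$ to be arbitrarily large. The order of the required sample size needs no such assumption.

**Theorem 3.2 (Sample size of tailored tests).** *Let $\alpha<\beta<1$. There are constants $0<c_{\alpha,\beta}<C_{\alpha,\beta}<\infty$ such that, for all $n$ and all continuous $F$,*

$$nD(F)\le c_{\alpha,\beta}\ \Longrightarrow\ \pi_n(F)<\beta,\qquad nD(F)\ge C_{\alpha,\beta}\ \Longrightarrow\ \pi_n(F)>\beta.$$

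**Remark 3.1.** The proofs show how to tailor the test. One either uses a single constraint, or takes a maximizer $K$ in (3.2) and spreads the level evenly over well-separated ranks from the $K$ scales with the largest deviations. All other constraints are switched off.

## 4. Minimax optimality of equal local levels

Fix $0<\alpha<\beta<1$. The class

$$\mathcal F_m=\{F:\pi_m(F)\ge\beta\}$$

consists of the continuous alternatives that tailored band tests detect with $m$ observations. Put

$$u_n=\log\log n,\qquad\kappa=\log\frac{\log(1-\beta)}{\log(1-\alpha)},\qquad m_n^*=\frac{4\kappa^2n}{u_n^2}.$$

Let $\varphi_n^{\rm eq}$ be the band test of exact level $\alpha$ whose $2n$ one-sided local levels are equal.

**Theorem 4.1 (Sharp minimax optimality).** *Let $m_n\in\mathbb N$ and $n\to\infty$.*

(i) *If $\limsup m_n/m_n^*<1$, then*

$$\inf_{F\in\mathcal F_{m_n}}\mathbb E_F(\varphi_n^{\rm eq})\to1.$$

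(ii) *If $\liminf m_n/m_n^*>1$, then every sequence of level $\alpha$ tests $\psi_n(X_1,\dots,X_n)$, of any form and possibly randomized, satisfies*

$$\limsup_{n\to\infty}\ \inf_{F\in\mathcal F_{m_n}}\mathbb E_F(\psi_n)\le\alpha.$$

**Remark 4.1.** The constant can be understood from an alternative with deviation $\Delta$ on $K$ scales. A tailored test needs $\sqrt m\,\Delta\approx\kappa/\sqrt{2\log K}$, while equal local levels need $\sqrt n\,\Delta\approx\sqrt{2u_n}-\sqrt{2\log K}$. The ratio $n/m$ is largest for $K=(\log n)^{1/4}$. With scales in place of observations, this is the sparsity exponent $3/4$ at which the two branches of the detection boundary in [7, 12] meet. The proof of (ii) uses the second moment method familiar from that problem.

**Remark 4.2.** We prove (i) for every sequence of band tests such that, for some fixed $B>0$ and all large $n$,

$$\min_\nu a_\nu\ge(\log n)^{-B},\qquad\min_{\nu:\,v_i\ge\log n}a_\nu\ge(\log n)^{-1-o(1)}.\tag{4.1}$$

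The two-sided HC test of asymptotic level $\alpha$ satisfies (4.1). Indeed, by Lemmas 4.2 and 4.3 and Theorem 5.1 of [11], its lower local levels are asymptotically non-increasing in $i$. They are of order $1/(u_n\log n)$ for $v_i\ge\log n$ and of order $1/(u_n\log^2n)$ for $i=n$. The upper local levels are their mirror image. Hence the HC test is asymptotically minimax too.

## 5. Concluding remarks

The results support both recommendations in [11]. Local levels can be tailored optimally by means of the functional $D(F)$. If $F$ is unknown, equal local levels come as close to this benchmark, in the worst case, as any test can.

The constants in Theorem 2.1 have not been optimized, so the formula does not replace exact calibration. Theorem 4.1 involves iterated logarithms and should not be read as a numerical approximation for moderate $n$. In particular, it does not capture the finite-sample differences between equal local levels and HC reported in [11, 17]. The benchmark is the best band test, not the Neyman–Pearson test. Finally, if single order statistics have appreciable power, we determine only the order of the required sample size, and the exact envelope remains open.

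## Appendix A: Proofs of Section 2

The reflection $x\mapsto1-x$ exchanges lower and upper constraints and changes the sign of $\sigma_i$. Statements about lower constraints therefore carry over to upper ones. We write $A_i=\{U_{i:n}\le c_{i,n}\}$ and $a_i=\mathbb P(A_i)$.

**Lemma A.1.** *Let $\Gamma,\Gamma'$ be independent standard gamma variables with shapes $p,q\ge1$. Set $v=pq/(p+q)$ and $T=\log(\Gamma/\Gamma')-\log(p/q)$. Then*

$$ce^{-Cvx^2}\le\mathbb P(\pm T\ge x)\le Ce^{-cvx^2},\qquad0\le x\le2.$$

*In particular, this holds for $T_i=\operatorname{logit}U_{i:n}-\sigma_i$ with $v=v_i$.*

**Proof.** The density of $T$ is proportional to $e^{-\psi}$, where

$$\psi(x)=(p+q)\log\frac{q+pe^x}{p+q}-px.$$

We have $\psi(0)=\psi'(0)=0$ and $ve^{-|x|}\le\psi''(x)\le ve^{|x|}$. Hence $\psi(x)$ is of order $vx^2$ for $|x|\le4$, and at least $cv|x|$ elsewhere. As $v\ge1/2$, the integral of $e^{-\psi}$ is of order $v^{-1/2}$. Integration over $[x,\infty)$ gives the upper bound, and integration over $[x,x+v^{-1/2}]$ gives the lower bound. The same applies to $-T$. ∎

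**Lemma A.2.** *Let $b\in(0,1]$, and let $I$ be a set of ranks with $a_i\le b$ and $|\sigma_i-\sigma_j|\le2/\ell(b)$ for all $i,j\in I$. Then $\mathbb P(\bigcup_{i\in I}A_i)\le Cb$.*

**Proof.** Write $\ell=\ell(b)$. We may assume that $b$ is below a small absolute constant. By splitting $I$, we may replace $2/\ell$ by $\delta/\ell$, where the absolute constant $\delta$ is chosen below. We may also assume that $j=\min I<k=\max I$. Since $\sigma_k-\sigma_{k-1}\ge1/(2v_k)$, it follows that $\ell\le2\delta v_k$.

By Rényi's representation, $-\log U_{i:n}=Y+V_i$ for $j\le i\le k$, where

$$Y=-\log U_{k:n},\qquad V_i=\sum_{r=i}^{k-1}E_r/r,$$

and the $E_r$ are i.i.d. standard exponential and independent of $Y$. The function $H(y)=\mathbb P(Y\ge y)$ is log-concave. Define $y_*$ by $H(y_*)=eb$, and put $\theta=-(\log H)'(y_*)$.

A log-concave random variable is at least its mean with probability at least $1/e$, cf. [16]. With $y_i=-\log c_{i,n}$, this gives $b\ge a_i\ge H(y_i-\mathbb EV_i)/e$. Hence $y_i-\mathbb EV_i\ge y_*$ for $i\in I$. Setting $V^*=\max_{j\le i\le k}(V_i-\mathbb EV_i)$, we obtain

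$$\mathbb P\Big(\bigcup_{i\in I}A_i\Big)\le\mathbb EH(y_*-V^*)\le eb\,\mathbb Ee^{\theta V^*}.\tag{A.1}$$

To bound $\theta$, define $x_*$ by $\mathbb P(T_k\le-x_*)=eb$. Let $w=C_1\sqrt{\ell/v_k}$ with a large absolute constant $C_1$. For small $\delta$ we have $w\le1$, and Lemma A.1 gives

$$0\le x_*\le w,\qquad\mathbb P(T_k\le-x_*-w)\ge e^{-C\ell}.$$

On $\{T_k\le0\}$, the derivative of $Y$ with respect to $-T_k$ is $1-U_{k:n}\ge q$, where $q=(n+1-k)/(n+1)$. Thus $H(y_*+qw)\ge e^{-C\ell}$. Log-concavity yields $\theta qw\le C\ell$, that is, $\theta^2\le C\ell\,k(n+1)/(n+1-k)$. Therefore

$$\theta^2\sum_{r=j}^{k-1}\frac1{r^2}\le2\theta^2\Big(\frac1j-\frac1k\Big)\le C\ell\,(e^{\sigma_k-\sigma_j}-1)\le C\delta.$$

Choose $\delta$ so that the right-hand side is at most $1/16$. Since $e^{-x}/(1-x)\le e^{x^2}$ on $[0,1/2]$, we get $\mathbb E\exp(2\theta(V_j-\mathbb EV_j))\le e^{1/4}$. Doob's $L^2$ inequality gives $\mathbb Ee^{\theta V^*}\le2e^{1/8}$, and (A.1) proves the assertion. ∎

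**Lemma A.3.** *If $i<j$, $d=\sigma_j-\sigma_i\le1$ and $a_i,a_j\le b\le1$, then*

$$\mathbb P(A_i\cap A_j)\le Cb\exp\big(-c\min\{j-i,\ \ell(b)d\}\big).$$

**Proof.** Again we may assume that $b$ is small. Put $x=c_1\min\{1,\sqrt{\ell(b)/v_i}\}$ with a small absolute constant $c_1$. By Lemma A.1, $\mathbb P(T_i\le-2x)\ge ce^{-\ell(b)/2}>b$. Hence $T_i\le-2x$ on $A_i$.

Let $r=j-i$ and $k=n+1-j$. The vector $(U_{i:n},U_{j:n}-U_{i:n},1-U_{j:n})$ can be represented as $(\Gamma,\Gamma',\Gamma'')$ divided by its sum, with independent gamma variables of shapes $i,r,k$. Then $\Gamma'/\Gamma$ is independent of $U_{j:n}$, and $\Gamma'/\Gamma''$ is independent of $U_{i:n}$.

Suppose that $A_i$ occurs and $\Gamma'/\Gamma\le e^xr/i$. Then

$$\frac{\Gamma'}{\Gamma'+\Gamma''}=\frac{\Gamma'}{\Gamma}\cdot\frac{U_{i:n}}{1-U_{i:n}}\le e^{-x}\frac r{r+k},$$

which implies $\Gamma'/\Gamma''\le e^{-x}r/k$. Consequently,

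$$\mathbb P(A_i\cap A_j)\le a_j\,\mathbb P(\Gamma'/\Gamma>e^xr/i)+a_i\,\mathbb P(\Gamma'/\Gamma''\le e^{-x}r/k).$$

From $d=\log(1+r/i)+\log(1+r/k)\le1$ we obtain $ri/(r+i)\ge r/e$, $rk/(r+k)\ge r/e$ and $d\le er/v_i$. By Lemma A.1, the last display is at most $Cbe^{-crx^2}$. Finally, $rx^2\ge c\min\{r,\ell(b)d\}$. ∎

**Lemma A.4.** *Let $I_1<I_2<\cdots$ be non-empty sets of ranks such that the $\sigma$-values of consecutive sets are at least $M>0$ apart. Let $B_k$ be an event determined by the $U_{i:n}$, $i\in I_k$. With $b_k=\mathbb P(B_k)$ and $\rho=e^{-M/2}$,*

$$\mathbb P\Big(\bigcap_kB_k^c\Big)\le\exp\Big(-\frac{1-\rho^2}2\sum_kb_k\Big),\tag{A.2}$$

$$\Big|\mathbb P\Big(\bigcap_kB_k^c\Big)-\prod_k(1-b_k)\Big|\le\frac\rho{1-\rho}\sum_kb_k.\tag{A.3}$$

**Proof.** For $i<j$, the maximal correlation of $U_{i:n}$ and $U_{j:n}$ is $e^{-(\sigma_j-\sigma_i)/2}$, cf. [19]. Indeed, the composition of the two conditional expectations is self-adjoint and preserves the degree of polynomials. Its eigenvalue in degree $d\ge1$ is

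$$\prod_{r=0}^{d-1}\frac{(i+r)(n+1-j+r)}{(j+r)(n+1-i+r)},$$

which is largest for $d=1$. By the Markov property, the same correlation bound holds between functions of $(U_{r:n})_{r\le i}$ and of $(U_{r:n})_{r\ge j}$.

For (A.2) we use the operator argument known from random walks on expanders [1]. Let $D_k=\bigcap_{l\le k}B_l^c$, let $Z_k$ be the last order statistic of $I_k$, and put $f_k=\mathbb P(D_k\mid Z_k)$. For $h=h(Z_k)$ with $\|h\|_2=1$, set $W=h1_{B_k^c}$. Then $\mathbb EW^2\le1$ and $(\mathbb EW)^2\le1-b_k$. The Markov property, the correlation bound and the Cauchy–Schwarz inequality give

$$\mathbb E(h1_{D_k})=\mathbb E(Wf_{k-1})\le\|f_{k-1}\|_2\sqrt{(\mathbb EW)^2+\rho^2\operatorname{Var}W}.$$

Hence $\|f_k\|_2^2\le\|f_{k-1}\|_2^2(1-(1-\rho^2)b_k)$, with $f_0=1$. As $\mathbb P(D_k)\le\|f_k\|_2$, (A.2) follows.

For (A.3), note that

$$\mathbb P(D_k)-(1-b_k)\mathbb P(D_{k-1})=\sum_{l<k}\operatorname{Cov}(1_{B_l\cap D_{l-1}},1_{B_k}).$$

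Each covariance is at most $\rho^{k-l}(b_l+b_k)/2$ in absolute value. Summing these errors over $k$ proves (A.3). ∎

**Proof of Theorem 2.1.** Both $G_n$ and $\mathcal A_n$ lie between the maximum and the sum of their values for the lower and the upper constraints. It therefore suffices to consider lower constraints. Write $\ell_i=\ell(a_i)$.

Among the ranks with $a_i>0$, select a rank $j$ with the largest local level, and remove the set $I_j$ of ranks with $|\sigma_i-\sigma_j|\le1/\ell_j$. Repeat with the remaining ranks until none is left. Let $J$ be the set of selected ranks. Then

$$|\sigma_i-\sigma_j|>\max\{1/\ell_i,1/\ell_j\}\qquad\text{for distinct }i,j\in J.\tag{A.4}$$

The rectangles of $J$ are thus disjoint. The rectangles of $I_j$ lie within that of $j$ widened by the factor three. With $S=\sum_{j\in J}a_j$, we get $S\le\mathcal A_n(a)\le3S$. Lemma A.2, applied to each $I_j$, gives $G_n(a)\le CS$.

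For the lower bound, let $J_k$ be the part of $J$ in block $k$, and let $S_k=\sum_{j\in J_k}a_j$. We claim that, for $j\in J_k$,

$$\sum_{i\in J_k:\ a_i\le a_j}\mathbb P(A_i\cap A_j)\le Ca_j.\tag{A.5}$$

By (A.4), the ranks in this sum with $\ell_i\le2\ell_j$ have $\sigma$-values at least $1/(2\ell_j)$ apart. By Lemma A.3, the $r$th of them on either side of $j$ contributes at most $Ca_je^{-cr}$. Moreover, at most $t+2$ ranks of $J_k$ have $\ell_i\in(t,t+1]$. Hence the ranks with $\ell_i>2\ell_j$ have total local level at most $C\ell_je^{-2\ell_j}\le Ca_j$. This proves (A.5).

It follows that $\sum_{j\in J_k}1_{A_j}$ has mean $S_k$ and second moment at most $CS_k$. By the Cauchy–Schwarz inequality, $\mathbb P(\bigcup_{j\in J_k}A_j)\ge cS_k$. Apply (A.2) with $M=1$ to the even or the odd blocks, whichever carry at least half of $S$. This gives $1-G_n(a)\le e^{-cS}$. ∎

**Proof of Theorem 2.2.** We adapt Nazarov's argument for Gaussian surface area [18], which uses the disjointness of the regions projecting onto different faces of a convex set. Here the Euclidean projection is replaced by a likelihood projection.

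By monotonicity and continuity of $G_n$, it suffices to show that $G_n(ta)/t$ is non-increasing on $(0,1)$ for every $a\ne0$. Discard the constraints with $a_\nu=0$, and let $p_\nu$ be the uniformly distributed one-sided $p$-value of constraint $\nu$. Then $g(t)=G_n(ta)$ is the c.d.f. of $\min_\nu p_\nu/a_\nu$. The minimizer is almost surely unique. Hence $g$ is absolutely continuous on $(0,1)$, with density

$$g'(t)=\sum_\nu a_\nu q_\nu(t),\qquad q_\nu(t)=\mathbb P\big(p_{\nu'}>ta_{\nu'}\text{ for all }\nu'\ne\nu\ \big|\ p_\nu=ta_\nu\big).$$

Fix $t$ and consider the test with local levels $ta$. For a constraint $\nu$ with rank $i$ and critical value $y$, define $x^\nu$ by

$$x^\nu_j=y\,\frac{U_{j:n}}{U_{i:n}}\quad(j\le i),\qquad1-x^\nu_j=(1-y)\frac{1-U_{j:n}}{1-U_{i:n}}\quad(j>i).$$

This vector is independent of $U_{i:n}$ and has the conditional law of the order statistics given $U_{i:n}=y$. Let $E_\nu$ be the event that $\nu$ rejects the sample while $x^\nu$ satisfies all other constraints strictly. Then $\mathbb P(E_\nu)=ta_\nu q_\nu(t)$.

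We show that the $E_\nu$ are disjoint. On the simplex $0=x_0<x_1<\dots<x_{n+1}=1$, consider the strictly concave function

$$x\mapsto\sum_{r=1}^{n+1}(U_{r:n}-U_{r-1:n})\log(x_r-x_{r-1}),$$

where $U_{0:n}=0$ and $U_{n+1:n}=1$. If $\nu$ rejects the sample, then $x^\nu$ is the maximizer under the closed version of the single constraint $\nu$. On $E_\nu$, it is therefore the unique maximizer over the closed acceptance region, and $\nu$ is the only constraint active there. Thus the sample determines $\nu$.

Each $E_\nu$ implies rejection, so $tg'(t)=\sum_\nu\mathbb P(E_\nu)\le g(t)$. Hence $g(t)/t$ is non-increasing. ∎

## Appendix B: Proofs of Section 3

Put $\tau(p)=\sqrt{np(1-p)}=\frac12\sqrt n\sin\zeta(p)$ and $\bar\Phi=1-\Phi$, where $\Phi$ is the standard normal c.d.f. We use the relations

$$\frac{dp}{d\zeta}=\frac{\tau}{\sqrt n},\qquad\frac{d\operatorname{logit}p}{d\zeta}=\frac{\sqrt n}\tau,\qquad\Big|\frac{d\tau}{d\zeta}\Big|\le\frac{\sqrt n}2.\tag{B.1}$$

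**Lemma B.1.** *In (a) and (b), consider a constraint with rank $i$, critical value $t\in(0,1)$, local level $a$ and local power $a'$. Put $\mu=\sqrt n\,\Delta(t)$.*

(a) *We have $|\sqrt{a'}-\sqrt a|\le\mu/2$.*

(b) *For $\delta\in(0,1/3)$ there is an $\varepsilon=\varepsilon(\alpha,\delta)>0$ with the following property. If $a\le\alpha$, $a<a'$, $\mu\le\varepsilon$ and $\ell(a')\le\varepsilon v_i$, then $|s(t)-\sigma_i|<1$ and*

$$\log(a'/a)\le(1+\delta)\,\mu\sqrt{2\log(1/a')}+\mu^2.$$

(c) *For each $t$ with $\Delta(t)>0$, some constraint with critical value $t$ has local level at most $e^{-n\Delta(t)^2/8}$ and local power at least $1-e^{-n\Delta(t)^2/8}$.*

**Proof.** For (a) and (b), it suffices to treat a lower constraint. Let $N$ be binomial with parameters $n$ and $p$, and put $P(p)=\mathbb P(N\ge i)$ and $Z=(N-np)/\tau(p)$. Then $a=P(t)$, $a'=P(F(t))$ and

$$0\le\frac{dP}{d\zeta}=\sqrt n\,\mathbb E(Z1_{N\ge i})\le\sqrt{nP}.$$

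This proves (a).

In (b) we have $v_i\ge1/\varepsilon$ and $a'\ge e^{-\varepsilon v_i}$. For small $\varepsilon$, part (a) gives $a'\le(1+\alpha)/2$, and Lemma A.1 then gives $|\operatorname{logit}F(t)-\sigma_i|<1/2$. By (B.1), we have $\tau(p)\ge c\sqrt{v_i}$ and $|\operatorname{logit}p-\sigma_i|<1$ throughout $[t,F(t)]$. The first assertion follows.

Put $y=y(p)=\sqrt{2\log(1/P(p))}$. The binomial moment generating function satisfies

$$\log\mathbb Ee^{yZ}\le\tau^2(e^{y/\tau}-1-y/\tau)\le\tfrac12y^2e^{y/\tau}.$$

By Jensen's inequality,

$$y\,\mathbb E(Z\mid N\ge i)\le\log\mathbb Ee^{yZ}+\tfrac12y^2\le y^2e^{y/\tau}.$$

Hence $|dy/d\zeta|\le\sqrt n\,e^{y/\tau}$. As long as $y\le y(F(t))+1$, we have $y/\tau\le C\sqrt\varepsilon$, so that $e^{y/\tau}\le1+\delta$ for small $\varepsilon$. Since $(1+\delta)\mu<1$, integration from $F(t)$ down to $t$ yields $y(t)\le y(F(t))+(1+\delta)\mu$. Squaring proves (b).

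For (c), the Hellinger affinity of the binomial distributions with parameters $t$ and $F(t)$ is $\cos^n(\Delta(t)/2)\le e^{-n\Delta(t)^2/8}$. It bounds both error probabilities of the likelihood ratio test with threshold one. This test has the form $X_{i:n}\le t$ or $X_{i:n}>t$ for some $i$. ∎

**Lemma B.2.** *For $\lambda\ge1$ and $\varepsilon>0$ there is an $\eta=\eta(\alpha,\lambda,\varepsilon)>0$ with the following property. Suppose that $G_n(a)\le\alpha$, that $a'_\nu\le\lambda a_\nu$ for all $\nu$, and that $a'_\nu\le(1+\eta)a_\nu$ whenever $a'_\nu\ge\eta$. Then*

$$G_n(a')\le1-(1-\alpha)^\lambda+\varepsilon.$$

**Proof.** By Theorem 2.1, $\mathcal A_n(a)$ is bounded in terms of $\alpha$. For an integer $M\ge2$, give block $k$ the colour $\lfloor k/M\rfloor\bmod M$. Each point of the plane is covered by rectangles of at most two colours. So for some colour, the union of the rectangles of $a$ has area at most $2\mathcal A_n(a)/M$. Switch off all constraints of this colour. By Theorems 2.1 and 2.2, this lowers $G_n(a')$ by $O(1/M)$, with a constant depending only on $\alpha$ and $\lambda$.

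The remaining constraints form groups of at most $M^2$ blocks, separated by gaps of length at least $M$. Let $b_k$ and $b'_k$ be the rejection probabilities of the $k$th group for $a$ and $a'$. Then $b_k\le\alpha$, and $\sum_kb_k$ is bounded in terms of $\alpha$ by (A.2). Theorems 2.1 and 2.2 and (2.2) give

$$b'_k\le\lambda b_k,\qquad b'_k\le(1+\eta)b_k+CM^2\eta\,\ell(\eta).$$

For the second bound, the constraints with $a'_\nu\ge\eta$ and $a'_\nu<\eta$ are treated separately.

There is a $b_0=b_0(\lambda,M)>0$ such that, for $b_k\le b_0$, the first bound implies

$$1-b'_k\ge(1-b_k)^{\lambda+1/M}.$$

If $\eta$ is small enough, the second bound implies the same inequality for $b_0\le b_k\le\alpha$. Applying (A.3) to $a$ and to $a'$, we obtain

$$1-G_n(a')\ge(1-\alpha-r_M)^{\lambda+1/M}-r_M$$

for large $M$, where $r_M\to0$ depends only on $\alpha$, $\lambda$ and $M$. It remains to choose $M$ large. ∎

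**Lemma B.3.** *Let $K$ exceed a suitable absolute constant, let $0\le z\le K$, and suppose that*

$$1/K\le n\Delta_{(K)}^2\le n\Delta_{(1)}^2\le K.$$

*Then there are $K'=\lfloor K/(8\log K)\rfloor$ constraints whose ranks satisfy $v_i\ge e^{K/6}$ and have $\sigma$-values at least $\frac12\log K$ apart, and for which*

$$a_\nu=\bar\Phi(z)+O(e^{-K/11}),\qquad a^F_\nu\ge\bar\Phi\big(z-(1-1/K)\sqrt n\,\Delta_{(K)}\big)-O(e^{-K/11}).$$

*The implied constants are absolute.*

**Proof.** Take $K$ scales with $\Delta_k\ge\Delta_{(K)}$. By (3.1), each satisfies $ne^{-|k|}\ge c/K$. Delete the $\lfloor K/2\rfloor$ scales with the largest $|k|$. This lowers the maximal $|k|$ by at least $K/4-1$, so the remaining scales satisfy $ne^{-|k|}\ge e^{K/5}$.

On each remaining scale choose $t$ with $\Delta(t)\ge(1-1/K)\Delta_{(K)}$. For at least $K/4$ of these points, $F(t)-t$ has the same sign. We treat the positive sign, the other case being its mirror image. Taking every $\lceil\log K\rceil$th such point leaves at least $K'$ points.

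At each of them, $\tau((t+F(t))/2)\ge ce^{K/10}$. By (B.1), $\tau$ varies by at most $\sqrt K$ on $[t,F(t)]$. With relative errors $O(\sqrt Ke^{-K/10})$, we can therefore replace $\tau(F(t))$ by $\tau(t)$ and $n(F(t)-t)$ by $\sqrt n\,\Delta(t)\tau(t)$.

Use the lower constraint with critical value $t$ and rank $i=\lceil nt+z\tau(t)\rceil$. Then $\sigma_i-s(t)\to0$ uniformly as $K\to\infty$, which gives the assertions on the ranks. The Berry–Esseen theorem for the two binomial distributions gives the assertions on $a_\nu$ and $a_\nu^F$. ∎

In the rest of this appendix, limits refer to sequences of pairs $(n,F)$ and, where present, integers $K$. We do not assume that $n\to\infty$.

**Lemma B.4.** *Let $\gamma\in(0,\infty)$. If $K\to\infty$ and $\liminf2n\Delta_{(K)}^2\log(1+K)\ge\gamma^2$, then*

$$\liminf\pi_n(F)\ge1-(1-\alpha)^{\exp\gamma}.$$

**Proof.** Along a subsequence with $n\Delta_{(1)}^2>K$, Lemma B.1(c) gives $\pi_n(F)\to1$. Otherwise Lemma B.3 applies. Fix $0<x<-\log(1-\alpha)$ and define $z$ by $\bar\Phi(z)=x/K'$. Then $z\sim\sqrt{2\log K}$.

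The $K'$ constraints have local levels $(x+o(1))/K'$. By Mills' ratio, their local powers are at least $(xe^\gamma+o(1))/K'$. Switch off all other constraints. By (A.3), the global level tends to $1-e^{-x}<\alpha$. By (2.1), monotonicity of $G_n$ and (A.3), the power is at least $1-\exp(-xe^\gamma)-o(1)$. Now let $x\uparrow-\log(1-\alpha)$. ∎

**Proof of Theorem 3.1.** By a subsequence argument, it suffices to show that

$$n\Delta_{(1)}^2\to0\quad\text{and}\quad\sqrt{2nD(F)}\to\gamma\in[0,\infty]$$

imply $\pi_n(F)\to1-(1-\alpha)^{\exp\gamma}$.

If $\gamma>0$, the maximizer $K$ in (3.2) tends to infinity, and the lower bound follows from Lemma B.4. If $\gamma=0$, it follows from Lemma B.1(a) for a single constraint of level $\alpha$.

For the upper bound, let $\gamma<\infty$ and $\delta\in(0,1/3)$, and consider any local levels with $G_n(a)\le\alpha$. We first identify constraints whose total contribution to the power is small.

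Order the non-empty blocks by decreasing values of $\Delta_k^*=\max_{|l-k|\le1}\Delta_l$, and let $r(k)$ be the position of block $k$. Each scale enters at most three of these maxima, so $\Delta_k^*\le\Delta_{(\lceil r(k)/3\rceil)}$. Set

$$w_k=\min\{r(k),\ 1+\lceil\log n\rceil-|k|\},\qquad\omega_k=\delta^3w_k^{-1-\delta}.$$

Each positive integer occurs at most three times among the $w_k$. Hence $\sum_k\omega_k\ell(\omega_k)\le C\delta$. In each block $k$, switch off the constraints with $a^F_\nu\le\omega_k$. By Theorem 2.1 and (2.2), this lowers the power by at most $C\delta$.

Next we bound $a_\nu^F/a_\nu$ for the remaining constraints with $a_\nu^F>a_\nu$. For ranks in block $k$, we have $v_i\ge ne^{-|\sigma_i|}/4\ge ce^{w_k}$. So there is a $W=W(\alpha,\delta)$ such that $w_k>W$ implies

$$\ell(\omega_k)\le\varepsilon v_i,\qquad\log(1/\omega_k)\le(1+2\delta)\log(1+w_k/3),$$

with $\varepsilon$ from Lemma B.1(b). That lemma eventually applies in all such blocks, since $\mu\le\sqrt n\,\Delta_{(1)}\to0$. Its first assertion gives

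$$\mu^2\le n(\Delta_k^*)^2\le\frac{nD(F)}{\log(1+w_k/3)}.$$

Its second assertion then gives, uniformly,

$$\log(a^F_\nu/a_\nu)\le(1+\delta)^2\gamma+o(1).$$

In the blocks with $w_k\le W$, we have $a^F_\nu\ge\delta^3W^{-2}$, and Lemma B.1(a) shows that $a^F_\nu/a_\nu\to1$ uniformly. For the same reason, this ratio tends to one uniformly over all constraints with $a^F_\nu\ge\eta$, for each fixed $\eta>0$.

Lemma B.2 therefore applies with $\lambda=\exp((1+\delta)^2\gamma+\delta)$. We obtain

$$\limsup\pi_n(F)\le1-(1-\alpha)^\lambda+C\delta.$$

Letting $\delta\to0$ completes the proof. ∎

**Proof of Theorem 3.2.** If $nD(F)\to0$, then $n\Delta_{(1)}^2\to0$, and $\pi_n(F)\to\alpha$ by Theorem 3.1.

Suppose that $nD(F)\to\infty$, and let $K$ be a maximizer in (3.2). Along a subsequence with bounded $K$, we have $n\Delta_{(1)}^2\to\infty$, and $\pi_n(F)\to1$ by Lemma B.1(c). Along a subsequence with $K\to\infty$, the same follows from Lemma B.4 with arbitrarily large $\gamma$. As the sequences were arbitrary, the two constants exist. ∎

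## Appendix C: Proofs of Section 4

**Proof of Theorem 4.1(i).** By Theorem 2.1 and (2.2), the common local level $x$ of $\varphi_n^{\rm eq}$ satisfies $\alpha\le Cx\,\ell(x)\log n$. Hence (4.1) holds.

Consider any band tests satisfying (4.1), and write $m=m_n$. Suppose that, along a subsequence, their power at some $F=F_n\in\mathcal F_m$ stays bounded away from one.

If $n\Delta(t)^2\ge8Bu_n$ for some $t$, the constraint in Lemma B.1(c) has local level at most $(\log n)^{-B}$. Its rejection region is then contained in that of our test, whose power is thus at least $1-(\log n)^{-B}$. Therefore we eventually have

$$n\Delta_{(1)}^2\le8Bu_n.\tag{C.1}$$

It follows that $m\Delta_{(1)}^2=O(1/u_n)$. Since $\pi_m(F)\ge\beta$, Theorem 3.1 with sample size $m$ gives $\sqrt{2mD(F)}\ge\kappa-o(1)$.

Let $K$ be a maximizer in (3.2), and put

$$\mu=\sqrt n\,\Delta_{(K)},\qquad y=\sqrt{2\log(1+K)},\qquad z_0=\sqrt{2u_n}.$$

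By the assumption on $m$, there is a $\delta\in(0,1)$ such that eventually

$$\mu y=\sqrt{2nD(F)}\ge(1+3\delta)^2z_0^2/4.\tag{C.2}$$

The inequality between the arithmetic and geometric means yields

$$\mu+y\ge(1+3\delta)z_0.\tag{C.3}$$

By (C.1), $\mu=O(z_0)$. So (C.2) shows that $K$ is at least a fixed positive power of $\log n$. On the other hand, (3.1) gives $\mu^2\le Cne^{-K/2}$, and (C.2) then forces $K=O(\log n)$. Thus eventually $y\le2z_0$ and $\mu\ge1$.

We may now apply Lemma B.3 with $z=(1+\delta)z_0$. The resulting $K'$ constraints have $v_i\ge\log n$ and local levels at most $(\log n)^{-1-\delta}$. By (4.1), the constraints of our test with the same ranks and sides have larger local levels. Their local powers are therefore at least as large.

By (C.3), we eventually have

$$z-(1-1/K)\mu\le y-\delta z_0\le(1-\delta/2)y.$$

Hence each of these local powers is eventually at least

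$$\bar\Phi\big((1-\delta/2)y\big)-O(e^{-K/11})\ge K^{-1+\delta/2}.$$

They belong to different blocks, so (2.2) gives

$$\mathcal A_n(a^F)\ge\tfrac12K'K^{-1+\delta/2}\to\infty.$$

By (2.1) and Theorem 2.1, the power tends to one. This is a contradiction. ∎

**Proof of Theorem 4.1(ii).** Write $m=m_n$, and choose $\gamma>\kappa$ with

$$\limsup_{n\to\infty}\frac{\gamma^2m_n^*}{\kappa^2m}<1.\tag{C.4}$$

Set $h=\lceil u_n\rceil$, $L=\lfloor\log n/(4\log h)\rfloor$ and $t_k=h^{-2k}$ for $k=1,\dots,L$. Then $t_k\ge n^{-1/2}$ and $\log L\sim u_n$. The intervals $I_k=(t_k/h,t_k]$ and $I'_k=(t_k,ht_k]$ are pairwise disjoint. Define

$$b^2=\frac{2\gamma^2}{mu_n},\qquad g_k=b\sqrt{t_k}\,\Big(\frac{1_{I_k}}{|I_k|}-\frac{1_{I'_k}}{|I'_k|}\Big).$$

We have $\int g_k=0$ and $\max_k\|g_k\|_\infty\to0$. Moreover, $\int g_k^2=\chi$ for all $k$, where $\chi=b^2(h+1)/(h-1)$. For $\xi\in\{0,1\}^L$ and large $n$, let $F_\xi$ be the c.d.f. with density $1+\sum_k\xi_kg_k$.

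Let the $\xi_k$ be i.i.d. Bernoulli variables with mean $L^{-3/4}$. With probability tending to one, at least $K=\lfloor L^{1/4}/2\rfloor$ of them equal one. If $\xi_k=1$, then $F_\xi(t_k)-t_k=b\sqrt{t_k}$, so that $\Delta(t_k)=(1+o(1))b$ uniformly. The points $t_k$ belong to different scales. On the event above, we therefore have

$$2m\Delta_{(K)}^2\log(1+K)\ge(1+o(1))\,2mb^2u_n/4=\gamma^2+o(1).$$

Since $1-(1-\alpha)^{\exp\gamma}>\beta$, Lemma B.4 with sample size $m$ gives

$$\mathbb P(F_\xi\in\mathcal F_m)\to1.\tag{C.5}$$

Let $Z$ be the likelihood ratio of $n$ observations with respect to $H_0$, averaged over $\xi$. With an independent copy $\xi'$ of $\xi$,

$$\mathbb E_0Z^2=\mathbb E\Big(1+\chi\sum_k\xi_k\xi'_k\Big)^n\le\big(1+L^{-3/2}e^{n\chi}\big)^L\le\exp\big(L^{-1/2}e^{n\chi}\big).$$

Here

$$n\chi=(1+o(1))\,\frac{\gamma^2m_n^*}{\kappa^2m}\cdot\frac{\log L}2.$$

By (C.4), $\mathbb E_0Z^2\to1$. The average power of a level $\alpha$ test $\psi_n$ thus satisfies

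$$\mathbb E_0(\psi_nZ)\le\alpha+\sqrt{\mathbb E_0Z^2-1}=\alpha+o(1).$$

Together with (C.5), this gives $\inf_{F\in\mathcal F_m}\mathbb E_F(\psi_n)\le\alpha+o(1)$. ∎
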